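\documentclass[preprint,prd,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\begin{document}
\title{Cutoff-free rescattering and isoscalar interference in
$D_s^+\to a_0(980)\rho$ and $a_0(980)\omega$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sum the $\pi\eta$, $\pi\eta'$ and $K\bar K$ rescattering chains for
$D_s^+\to\rho a_0$. The resulting amplitude needs no cutoff, and it obeys
coupled-channel unitarity and the isospin Ward identity. Assuming, as in the
earlier triangle calculation, that a virtual $a_0$ does not radiate the $\rho$,
we obtain ${\cal B}(D_s^+\to\rho^{0(+)}a_0^{+(0)})=(3.7\pm0.4)\times10^{-3}$,
with a third of the previous relative uncertainty, and
${\cal B}(D_s^+\to\rho^0(a_0^+\to)\pi^+\eta)=(2.1\pm0.3)\times10^{-3}$, in
agreement with experiment. A kaon pole required by unitarity doubles the
isovector $K\bar K$ rate. Together with the measured $D_s^+\to\rho^+f_0(980)$,
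it raises the $S$-wave $\rho^+K^+K^-$ branching fraction from
$0.09\times10^{-3}$ to $(1.3\pm0.2)\times10^{-3}$ for constructive interference,
which is $1.3\sigma$ from the data. We also show that, in the isospin limit,
no pair of ground-state pseudoscalar or vector mesons can rescatter into
$\omega a_0$, at any order in the strong interaction.
\end{abstract}
\maketitle

\section{Introduction}
The decays $D_s^+\to\rho a_0$ and $\omega a_0$, with $a_0\equiv a_0(980)$, have
no $W$-emission topology if $a_0$ is a $q\bar q$ state. They are therefore
sensitive to final state interactions, as are $D_s^+\to\pi\rho$, $\pi\omega$
and $\pi a_0$~\cite{Fajfer,CC10,Hsiao}. With $f_0\equiv f_0(980)$, the relevant
BESIII results are~\cite{BESeta,BESKK,BESf0}
\begin{align}\label{data}
{\cal B}_{\pi\eta}\equiv{\cal B}(D_s^+\to\rho^0a_0^+,\,a_0^+\to\pi^+\eta)
 &=(2.1\pm0.8\pm0.5)\times10^{-3},\nonumber\\
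{\cal B}_{+-}\equiv{\cal B}(D_s^+\to\rho^+a_0^0,\,a_0^0\to K^+K^-)
 &=(1.9\pm0.3\pm0.3)\times10^{-3},\nonumber\\
{\cal B}_{\pi\pi}\equiv{\cal B}(D_s^+\to\rho^+f_0,\,f_0\to\pi^+\pi^-)
 &=(2.57\pm0.44\pm0.20)\times10^{-3}.
\end{align}

Yu, Hsiao and Ke~\cite{YHK} attributed $D_s^+\to\rho a_0$ to triangle
rescattering from $\pi^+\eta^{(\prime)}$ and $K^+\bar K^0$. Using two cutoff
parameters, they found ${\cal B}(\rho a_0)=(3.0\pm0.3\pm1.0)\times10^{-3}$.
They also noted that the two kaon triangles cancel for $\omega a_0$.
Their $K^+K^-$ branching fraction, $0.9\times10^{-4}$, is twenty times below
Eq.~(\ref{data}).\footnote{Ref.~\cite{YHK} compares with
$(0.7\pm0.2\pm0.1)\times10^{-3}$. We use the $a_0^0\rho^+$ entry in Table~XVI of
Ref.~\cite{BESKK}.} They suggested that $f_0$ might be responsible, but did not
calculate its effect. To our knowledge theirs is still the only absolute
prediction for these modes. The later study of $D_s^+\to\pi^+\pi^+\pi^-\eta$ by
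Song, Feijoo and Oset~\cite{SFO} fits five parameters and a normalization to the
mass spectra.

In this paper we keep the mechanism and the strong couplings of
Ref.~\cite{YHK} and improve its three results. We replace the regulated
triangles by a finite, unitary amplitude normalized to measured rates. We
calculate both isospin components of the $K^+K^-$ signal. Finally, we extend the
cancellation in $\omega a_0$ to a selection rule.

\section{Formalism}
We work in the isospin limit and denote ground-state pseudoscalar and vector
mesons by $P$ and $V$. A Cabibbo-allowed $D_s^+$ decay produces $J=0$ and $I=1$.
A vector and a scalar meson must then be in a $P$ wave, so that $J^P=0^+$. The
$G$-parity is $-1$ for $\rho a_0$, and $+1$ for $\omega a_0$ and $\rho f_0$.
The $PP$, $PV$ and $VV$ states with $J=0$, $I=1$ and no net strangeness are as
follows.
\begin{itemize}
\item A $PV$ pair has $L=1$ and hence negative parity.
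\item A $PP$ or $VV$ pair has $L=S$, so $L+S$ is even. Bose symmetry then
excludes $\pi\pi$ and $\rho\rho$ with $I=1$.
\item The pairs $\pi\eta^{(\prime)}$, $\rho\omega$ and $\rho\phi$ have $G=-1$.
\item The pairs $K\bar K$ and $K^*\bar K^*$ have $G=(-1)^{L+S+I}=-1$.
\end{itemize}
None has both $J^P=0^+$ and $G=+1$. Since the strong $S$ matrix conserves these
quantum numbers,
\begin{equation}\label{rule}
\langle\omega a_0|S|PP,PV,VV\rangle=\langle\rho f_0|S|PP,PV,VV\rangle=0
\qquad(J=0).
\end{equation}
This holds to all orders and does not use $SU(3)$ symmetry. It covers the large
modes $D_s^+\to\rho\eta^{(\prime)}$, $K^*\bar K$, $\rho\phi$ and $K^*\bar K^*$.
It also shows that the isoscalar $K\bar K$ signal has a different origin from
the isovector one, so we shall take it from ${\cal B}_{\pi\pi}$.

For $\rho a_0$, let $j=\eta,\eta',K$ label the channels $\pi^+\eta$,
$\pi^+\eta'$ and $K^+\bar K^0$. Their masses are
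$(m_j,m_j')=(m_\pi,m_\eta)$, $(m_\pi,m_{\eta'})$ and $(m_K,m_K)$. We take
point-like couplings $g_j$ for $a_0\to j$, $w_j$ for $D_s^+\to j$, and $w_0$ for
$D_s^+\to a_0^+$. The $\rho^0$ couples to each line with strength $g_\rho I_3$.
The two-meson bubble is $G_j(\sigma)/16\pi^2$, where
$G_j(\sigma)=G(\sigma;m_j^2,m_j'^2)$ and
\begin{equation}
G(\sigma;a,a')=\mbox{const}-\int_0^1dy\,
\ln[(1-y)a+ya'-y(1-y)\sigma-i0].
\end{equation}
Above threshold ${\rm Im}\,G_j=\pi\beta_j$, with $\beta_j=2k_j/\sqrt\sigma$ and
$k_j$ the momentum in the pair rest frame. Summing the bubbles gives the
scattering matrix
\begin{equation}\label{T}
T_{ij}=\frac{g_ig_j}{D(s)},\qquad
D(s)=m_{a_0}^2-s-\sum_jn_j[G_j(s)-{\rm Re}\,G_j(m_{a_0}^2)],\qquad
n_j=\frac{g_j^2}{16\pi^2}.
\end{equation}
Up to its sign, $1/D$ is the propagator used in Ref.~\cite{YHK}. With $m_0$ the
bare $a_0$ mass, the weak amplitudes at invariant mass squared $\sigma$ satisfy
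\begin{equation}\label{weak}
{\cal M}_i(\sigma)=w_i+g_iY(\sigma),\qquad
(m_0^2-\sigma)Y(\sigma)=w_0+\sum_j\frac{g_jG_j(\sigma){\cal M}_j(\sigma)}{16\pi^2}.
\end{equation}
The physical $D_s^+\to j$ amplitudes are ${\cal M}_j\equiv{\cal M}_j(M^2)$,
where $M=m_{D_s}$.

We now attach one $\rho^0$ to the chain in every possible way. This follows the
treatment of the photon in $\phi\to\gamma a_0,\gamma f_0$~\cite{AI,CIK,Oller}.
Let $P$ and $q$ be the $D_s^+$ and $\rho$ momenta, $t=q^2$ and $s=(P-q)^2$, and
let $p=|\vec q\,|$ in the $D_s^+$ rest frame. The $\rho$ can leave a final
meson, a meson inside bubble $j$, or an $a_0$ line. Because the vertices are
constants, everything before the emission sums to ${\cal M}_j$ or $Y(M^2)$.
Any rescattering after it sums to $T_{ij}(s)$ or $g_i/D(s)$. The amplitude for
$\rho^0$ and an $S$-wave pair $i$ is thus $2g_\rho(\epsilon^*\!\cdot P)F_i$,
with
\begin{equation}\label{F}
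F_i(s,t)=b_i{\cal M}_i+\frac{g_i}{D(s)}
\bigg[\sum_j\frac{g_j{\cal M}_jL_j(s,t)}{16\pi^2}+X\bigg],\qquad X=-Y(M^2).
\end{equation}
The three terms correspond to the three kinds of emission. For $K^+\bar K^0$,
the two charges $I_3=1/2$ add up to the same factor as for $\pi^+$.

The pole term $b_j$ is defined by
$b_j\,\epsilon^*\!\cdot P=\langle\epsilon^*\!\cdot k/(t+2k\cdot q)\rangle$.
Here $k$ is the final momentum of the radiating meson, and the average is over
its direction in the pair rest frame. Put $v=(M^2-s-t)/2$ and
$e=s+m_j^2-m_j'^2$. Projecting $k$ onto $P$ and $q$ replaces
$\epsilon^*\!\cdot k$ by $\epsilon^*\!\cdot P\,(2v\,k\cdot q-te)/(2M^2p^2)$.
The denominator is $\alpha-\beta_jMp\cos\theta$, with $\alpha=t+ev/s$. The
average is therefore
\begin{equation}\label{b}
b_j=\frac{1}{2M^2p^2}\bigg[v-\frac{t(v+e)}{2\beta_jMp}
\ln\frac{\alpha+\beta_jMp}{\alpha-\beta_jMp}\bigg].
\end{equation}
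At threshold it reduces to $\hat b_j=[M^2-(m_j+m_j')^2+t\,m_j'/m_j]^{-1}$.

The triangle $L_j$ has three propagators and one power of the loop momentum, so
it converges without a form factor. We assign the Feynman parameter $y$ to the
spectator, and $(1-y)u$ and $(1-y)(1-u)$ to the radiating meson before and after
the emission. Shifting the loop momentum turns $\epsilon^*\!\cdot k$ into
$y\,\epsilon^*\!\cdot P$, and
\begin{equation}
L_j=-\int_0^1\!du\int_0^1\!dy\,
\frac{y(1-y)}{(1-y)m_j^2+ym_j'^2-y(1-y)[uM^2+(1-u)s]-(1-y)^2\tau-i0},
\end{equation}
where $\tau=u(1-u)t$. Writing $(1-y)^2=(1-y)-y(1-y)$ turns the denominator into
that of a bubble with shifted arguments. Hence
\begin{equation}\label{L}
L_j(s,t)=-\int_0^1du\;G'\big(uM^2+(1-u)s-\tau;\ m_j^2-\tau,\ m_j'^2\big),
\end{equation}
where $G'=\partial G/\partial\sigma$ is elementary:
\begin{equation}
G'=\frac{a'-a}{2\sigma^2}\ln\frac{a'}{a}-\frac1\sigma
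-\frac{\sigma(a+a')-(a-a')^2}{\kappa\sigma^2}
\bigg[\ln\frac{\sigma-a-a'+\kappa}{2\sqrt{aa'}}-i\pi\bigg].
\end{equation}
Here $\kappa^2=(\sigma-a-a')^2-4aa'$. The expression holds above threshold and is
continued elsewhere with $\sigma+i0$ and $a-i0$.

Eq.~(\ref{F}) has two exact properties. The first is unitarity in $s$. Let
``Disc'' be the discontinuity in $s$ divided by $2i$. Cutting the triangle gives
${\rm Disc}\,L_j=\pi\beta_jb_j$, and Eq.~(\ref{T}) gives
${\rm Disc}(g_i/D)=\sum_jT^*_{ij}\beta_jg_j/(16\pi D)$. The product rule then
yields
\begin{equation}\label{unit}
{\rm Disc}\,F_i=\frac1{16\pi}\sum_jT_{ij}^*\,\beta_jF_j .
\end{equation}
The cut of $L_j$ supplies the term $b_j{\cal M}_j$ on the right. An amplitude
made of the triangles alone therefore violates Eq.~(\ref{unit}).

The second property is the Ward identity, in the spirit of Low's
theorem~\cite{Low}. At $t=0$, Eqs.~(\ref{b}) and (\ref{L}) become
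$b_j=1/(M^2-s)$ and $L_j=[G_j(s)-G_j(M^2)]/(M^2-s)$. Subtracting
Eq.~(\ref{weak}) at $\sigma=M^2$ from the same equation at $\sigma=s$ gives
\begin{equation}
D(s)[Y(s)-Y(M^2)]=\sum_j\frac{g_j{\cal M}_j[G_j(s)-G_j(M^2)]}{16\pi^2}
-(M^2-s)Y(M^2).
\end{equation}
Comparison with Eq.~(\ref{F}) shows that
\begin{equation}\label{ward}
(M^2-s)F_i(s,0)={\cal M}_i(s),
\end{equation}
as required when $\epsilon^*$ is replaced by $q$. A monopole form factor
subtracts from $L_j$ a second triangle, with the cutoff as the exchanged mass.
It spoils Eq.~(\ref{ward}) unless further vertices are added.

The constant $X$ is the only quantity in Eq.~(\ref{F}) that is not an on-shell
input. It vanishes identically if $a_0$ has no elementary component, since there
is then no kinetic term for the $\rho$ to couple to. With the empirical
propagator of Eq.~(\ref{T}), $X=0$ is an assumption, which Ref.~\cite{YHK} makes
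implicitly. We adopt it for our central results and relax it in
Sec.~\ref{disc}.

To obtain the rates, we express $|{\cal M}_j|$ through the measured
${\cal B}_j\equiv{\cal B}(D_s^+\to j)$ and define
\begin{equation}
c_j=|g_j|\sqrt{\frac{{\cal B}_j}{k_j(M^2)}}\;e^{i\theta_j},\qquad
h(s)=\sum_jc_jL_j(s,m_\rho^2),\qquad N=\frac{4g_\rho^2M^2}{(16\pi^2)^2},
\end{equation}
where $\theta_j=\arg(-g_j{\cal M}_j)$. Using
$\sum|\epsilon\cdot P|^2=M^2p^2/t$, we find
\begin{align}
{\cal B}(\rho^0a_0^+)&=N\,\frac{p^3}{m_\rho^2}\,|h(m_{a_0}^2)|^2,\label{B2}\\
{\cal B}(\rho^0\,i)&=Nn_i\int ds\,W(s)\,\beta_i\,
\bigg|\frac{h(s)}{D(s)}+\frac{b_ic_i}{n_i}\bigg|^2 .\label{B3}
\end{align}
The term $h/D$ is the resonant part. The weight $W$ is $p^3/t$ folded with the
$\rho$ line shape,
\begin{equation}
W(s)=\frac1\pi\int_{4m_\pi^2}^{(M-\sqrt s)^2}\!\!dt\,
\frac{\gamma(t)}{(t-m_\rho^2)^2+\gamma(t)^2}\,\frac{p^3}{t},\qquad
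\gamma(t)=\frac{g_\rho^2t}{48\pi}\Big(1-\frac{4m_\pi^2}{t}\Big)^{3/2}.
\end{equation}
In Eq.~(\ref{B3}) we have approximated $b_i$ and $L_j$ by their values at
$t=m_\rho^2$. Since the final state has $I=1$, the $\rho^+$ modes with a neutral
isovector pair have the same rates.

An $S$-wave $K\bar K$ pair recoiling against $\rho^+$ can also be an isoscalar.
We describe it by a constant $f_0$ production vertex and the Flatt\'e
denominator $D_f=m_f^2-s-i(\gamma_\pi+\gamma_K)$, with
$\gamma_\pi=g_1(1-4m_\pi^2/s)^{1/2}$ and $\gamma_K=g_2\beta_K$. Let
${\cal B}_I$ be the $\rho^+K\bar K$ branching fraction for pair isospin $I$. Then
\begin{equation}\label{BI}
{\cal B}_1={\cal B}(\rho^0K^+\bar K^0),\qquad
{\cal B}_0=\frac32R_f{\cal B}_{\pi\pi},\qquad
R_f=\frac{\int ds\,W\gamma_K/|D_f|^2}{\int ds\,W\gamma_\pi/|D_f|^2},
\end{equation}
where each integral starts at its own threshold. The $K^+K^-$ and $K^0\bar K^0$
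amplitudes are $(A_0\pm A_1)/\sqrt2$ in terms of the isospin amplitudes $A_I$,
so that
\begin{equation}\label{interf}
{\cal B}(\rho^+K^+K^-),\ {\cal B}(\rho^+K^0\bar K^0)
=\frac{{\cal B}_0+{\cal B}_1}{2}\pm\xi\sqrt{{\cal B}_0{\cal B}_1}\,\cos\varphi .
\end{equation}
Here $\xi e^{i\varphi}$ is the normalized overlap of $A_0$ and $A_1$ with weight
$W\beta_K$. The line shapes fix $\xi$. We do not predict the phase $\varphi$.

\section{Numerical Results}
We use $(M,m_\rho,m_\pi,m_K,m_\eta,m_{\eta'})=
(1.9684,0.7753,0.138,0.4956,0.5479,0.9578)$~GeV. For a direct comparison, the
other inputs are those of Ref.~\cite{YHK}, taken from Refs.~\cite{Bugg,PDG}:
\begin{align}
&g_\rho=6.0,\qquad m_{a_0}=0.987~{\rm GeV},\nonumber\\
&(g_\eta,g_{\eta'},g_K)=(2.87\pm0.09,\,-2.52\pm0.08,\,2.94\pm0.13)~{\rm GeV},
\nonumber\\
&({\cal B}_\eta,{\cal B}_{\eta'},{\cal B}_K)
=(1.68\pm0.10,\,3.94\pm0.25,\,2.95\pm0.14)\times10^{-2}.
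\end{align}
The topological fit of Ref.~\cite{CC19} is needed only for the phases. With all
dimensionful numbers in powers of GeV from here on, $N=0.02237$ and
\begin{equation}
|c_j|=(0.392,\,0.580,\,0.548),\quad
\theta_j=(-7.7^\circ,\,4.3^\circ,\,30.1^\circ),\quad
n_j=(0.0522,\,0.0402,\,0.0547).
\end{equation}

All integrals below were evaluated by hand. Table~\ref{tabL} lists
Eq.~(\ref{L}) at three values of $s$, from low-order Gaussian quadrature with the
interval split at thresholds. As a check, the sums of the Cutkosky cuts at
$s=4m_K^2$ give ${\rm Im}\,L_j=(-0.251,-0.606,-0.796)$, in agreement with the
table. At other values of $s$ we keep the cusp $\hat b_jG_j(s)$ exactly and
represent $L_j-\hat b_jG_j$ by the quadratic through the three points.

\begin{table}[t]
\caption{The triangle functions at $t=m_\rho^2$.}\label{tabL}
\begin{ruledtabular}
\begin{tabular}{cccc}
$s$ & $L_\eta$ & $L_{\eta'}$ & $L_K$\\ \hline
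$4m_K^2-0.36$ & $0.613-0.402i$ & $0.100-0.566i$ & $0.353-0.747i$\\
$4m_K^2$      & $0.538-0.250i$ & $0.187-0.606i$ & $0.780-0.796i$\\
$4m_K^2+0.36$ & $0.478-0.183i$ & $0.356-0.527i$ & $0.653-0.359i$
\end{tabular}
\end{ruledtabular}
\end{table}

At $s=m_{a_0}^2$ we have $L_j=(0.54-0.25i,\,0.19-0.61i,\,0.70-0.79i)$,
$h=0.880-0.652i$ and $p^3/m_\rho^2=0.1378$. Eq.~(\ref{B2}) gives
\begin{equation}\label{res2}
{\cal B}(D_s^+\to\rho^{0(+)}a_0^{+(0)})=(3.7\pm0.3\pm0.3)\times10^{-3}.
\end{equation}
The first error comes from the ${\cal B}_j$ and the $g_j$, with the latter taken
as fully correlated. The second comes from varying each $\theta_j$ by
$\pm10^\circ$. A fit to branching fractions cannot distinguish $\theta_j$ from
$-\theta_j$. The reversed phases give $3.6\times10^{-3}$, so this ambiguity is
harmless here. For arbitrary phases and signs, $|h|\le\sum_j|c_jL_j|=1.18$
limits the result to at most $4.3\times10^{-3}$ at the central inputs.

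\begin{table}[t]
\caption{Quadrature for Eq.~(\ref{B3}), with $s=4m_K^2+x|x|$,
$I_\eta=2|x|W\beta_\eta|h/D|^2$ and $I_K=2xW\beta_K|h/D+b_Kc_K/n_K|^2$.
The $\pi\pi$ integral in Eq.~(\ref{BI}) also uses $W=0.507$ and $0.654$ at
$x=-0.8$ and $-0.9$.}\label{tabI}
\begin{ruledtabular}
\begin{tabular}{rccrcc}
$x$ & $W$ & $h$ & $D$ & $I_\eta$ & $I_K$\\ \hline
$-0.7$ & 0.393 & $0.64-0.82i$ & $0.524-0.028i$ & 0.37 & \\
$-0.6$ & 0.307 & $0.67-0.77i$ & $0.396-0.069i$ & 1.00 & \\
$-0.5$ & 0.243 & $0.71-0.74i$ & $0.284-0.086i$ & 1.52 & \\
$-0.4$ & 0.196 & $0.75-0.72i$ & $0.188-0.096i$ & 2.22 & \\
$-0.3$ & 0.163 & $0.79-0.70i$ & $0.109-0.102i$ & 3.05 & \\
$-0.2$ & 0.142 & $0.83-0.68i$ & $0.047-0.105i$ & 3.16 & \\
$-0.1$ & 0.130 & $0.88-0.65i$ & $0.003-0.107i$ & 1.76 & \\
$0$    & 0.126 & $0.92-0.63i$ & $-0.023-0.108i$ & 0 & 0\\
$0.1$  & 0.122 & $0.89-0.59i$ & $-0.032-0.126i$ & 1.10 & 0.27\\
$0.2$  & 0.111 & $0.87-0.55i$ & $-0.059-0.144i$ & 1.30 & 0.67\\
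$0.3$  & 0.093 & $0.85-0.52i$ & $-0.104-0.163i$ & 1.02 & 0.80\\
$0.4$  & 0.072 & $0.83-0.49i$ & $-0.170-0.180i$ & 0.62 & 0.66\\
$0.5$  & 0.049 & $0.84-0.43i$ & $-0.264-0.211i$ & 0.28 & 0.41\\
$0.6$  & 0.029 & $0.81-0.38i$ & $-0.356-0.242i$ & 0.11 & 0.24\\
$0.7$  & 0.014 & $0.79-0.33i$ & $-0.468-0.266i$ & 0.04 & 0.12\\
$0.8$  & 0.006 & $0.77-0.30i$ & $-0.598-0.288i$ & 0.01 & 0.06\\
$0.9$  & 0.002 & $0.77-0.26i$ & $-0.747-0.307i$ & 0.00 & 0.03
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tabI} gives the three-body integrands. The trapezoidal rule, with the
Euler--Maclaurin correction at $x=0$, yields $\int I_\eta\,dx=1.78$ and
$\int I_K\,dx=0.33$. Therefore
\begin{align}\label{res3}
{\cal B}(D_s^+\to\rho^{0(+)}(a_0^{+(0)}\to)\pi^{+(0)}\eta)
&=(2.1\pm0.3)\times10^{-3},\nonumber\\
{\cal B}_1={\cal B}(D_s^+\to\rho^0(K^+\bar K^0)_S)&=(4.0\pm0.6)\times10^{-4}.
\end{align}
The errors combine the 12\% of Eq.~(\ref{res2}) with 10\% for fixing
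$t=m_\rho^2$. To gauge the latter, note that $|h(4m_K^2)|^2$ rises from 1.24 at
$t=0.6$ to 1.71 at $t=0$, while the mean value of $t$ in $W$ is 0.5.

The first line of Eq.~(\ref{res3}) is the resonant part, which we compare with
${\cal B}_{\pi\eta}$. The whole $\pi\eta$ $S$ wave, including the pion pole,
gives $3.0\times10^{-3}$. For $K\bar K$ there is no resolved peak to separate
from the pole term, so we use the whole $S$ wave. Without the kaon pole
${\cal B}_1$ would be $2.0\times10^{-4}$. With the pole but reversed phases it is
$2.7\times10^{-4}$.

For $f_0$ we take the parameters used in the measurement of
${\cal B}_{\pi\pi}$~\cite{BESf0}: $m_f=0.96$, $g_1=0.165$ and $g_2=4.21g_1$.
The same grid gives $R_f=0.0328/0.132=0.25$ and $\xi=0.98$. Assigning 10\% to
the line shape, we obtain
\begin{align}\label{resKK}
{\cal B}_0&=(0.96\pm0.20)\times10^{-3},\nonumber\\
{\cal B}(D_s^+\to\rho^+(K^+K^-)_S)&=(0.68+0.61\cos\varphi)\times10^{-3}.
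\end{align}
The maximum is $(1.3\pm0.2)\times10^{-3}$, or $1.1\times10^{-3}$ with reversed
phases. Amplitude analyses usually include a Blatt--Weisskopf factor at the
$D_s^+$ vertex. For a radius of $5~{\rm GeV}^{-1}$, including it in $R_f$ gives
$R_f=0.35$ and a maximum of $1.6\times10^{-3}$.

\section{Discussions and Conclusions}\label{disc}
Table~\ref{tabC} compares our results with Ref.~\cite{YHK} and with the data.
Inserting the regulated loops of Ref.~\cite{YHK} in Eq.~(\ref{B2}) gives
$2.9\times10^{-3}$, which reproduces their result and checks our normalization.
The shift to $3.7\times10^{-3}$ is thus due to the form factor, and it is more
than twice the error obtained there by varying the cutoffs. The regulated result
also drops to $2.2\times10^{-3}$ when the phases are reversed. Our relative
uncertainty is 12\% instead of 35\%, mainly because we take the moduli of the
weak amplitudes directly from experiment.

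\begin{table}[t]
\caption{Branching fractions in units of $10^{-3}$. Our $K^+K^-$ entry includes
$f_0$ and is for $\cos\varphi=1$.}\label{tabC}
\begin{ruledtabular}
\begin{tabular}{lccc}
Mode & Ref.~\cite{YHK} & This work & Data\\ \hline
$\rho^{0(+)}a_0^{+(0)}$ & $3.0\pm1.0$ & $3.7\pm0.4$ & \\
$\rho^0(a_0^+\to)\pi^+\eta$ & $1.6\pm0.7$ & $2.1\pm0.3$ & $2.1\pm0.9$\\
$\rho^0K^+\bar K^0$ & $0.15\pm0.07$ & $0.40\pm0.06$ & \\
$\rho^+K^+K^-$ & $0.09\pm0.04$ & $1.3\pm0.2$ & $1.9\pm0.4$
\end{tabular}
\end{ruledtabular}
\end{table}

As in Ref.~\cite{YHK}, the errors refer to the $PP$ rescattering mechanism. They
do not cover a nonzero $X$, other sources such as $a_1\eta$ and $K_1\bar K$, or
interference between identical pions. Nor do ours cover a finite range of the
vertices, whose role is discussed in Ref.~\cite{Bayar}.

The need for an isoscalar in $K^+K^-$ does not depend on $X=0$. A nonzero $X$
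adds a complex constant $\chi$ to $h$. Define $J_i=\int ds\,W\beta_i/|D|^2$, so
that $J_\eta=1.64$ and $J_K=0.164$. Let $\bar h=0.80-0.66i$ be the mean of $h$
with the weight of $J_\eta$. A mean square is at least the squared mean, so
${\cal B}_{\pi\eta}\ge Nn_\eta J_\eta|\bar h+\chi|^2$. Now split the $K\bar K$
amplitude as
\begin{equation}
\frac{\bar h+\chi}{D}+\bigg[\frac{h-\bar h}{D}+\frac{b_Kc_K}{n_K}\bigg].
\end{equation}
The bracket is independent of $\chi$, and by itself it gives $0.8\times10^{-4}$
in Eq.~(\ref{B3}). With $n_KJ_K/(n_\eta J_\eta)=0.105$, the triangle inequality
gives, for every $X$,
\begin{equation}\label{bound}
\sqrt{{\cal B}_1}\le\sqrt{0.105\,{\cal B}_{\pi\eta}}+\sqrt{0.8\times10^{-4}} .
\end{equation}
Even if ${\cal B}_{\pi\eta}$ is $2\sigma$ above its measured value, the isovector
part of $K^+K^-$ is at most ${\cal B}_1/2\simeq0.43\times10^{-3}$. This is
$3.5\sigma$ below ${\cal B}_{+-}$.

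With $f_0$ included and $\cos\varphi=1$, the difference from ${\cal B}_{+-}$ is
$1.3\sigma$. The suggestion of Ref.~\cite{YHK} thus works quantitatively,
provided that the interference is constructive. An incoherent sum would give
only $0.7\times10^{-3}$. Constructive interference in $K^+K^-$ implies
destructive interference in $K_SK_S$, which is the pattern BESIII found in
$D_s^+\to K\bar K\pi^+$~\cite{BESKS}. Requiring Eq.~(\ref{resKK}) to lie within
$2\sigma$ of ${\cal B}_{+-}$, we predict for the central ${\cal B}_{0,1}$
\begin{equation}
{\cal B}(D_s^+\to\rho^+(K_SK_S)_S)\lesssim1.5\times10^{-4},\qquad
\frac{{\cal B}(\rho^0(K^+\bar K^0)_S)}{{\cal B}(\rho^+(K^+K^-)_S)}
=0.3\mbox{--}0.4 .
\end{equation}
A pure isovector signal of the measured size would instead give about $10^{-3}$
and 2. An amplitude analysis of the recently measured
$D_s^+\to K_SK_S\pi^+\pi^0$~\cite{BES26} could distinguish the two cases.

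By Eq.~(\ref{rule}), $PP$, $PV$ and $VV$ rescattering can feed $\omega a_0$ only
through isospin violation. As an estimate, $\rho$--$\omega$ mixing multiplies
Eq.~(\ref{res2}) by $\Gamma(\omega\to\pi\pi)/\Gamma_\rho\simeq9\times10^{-4}$,
which gives $3\times10^{-6}$. This is not a bound on the total rate, because
states such as $K_1\bar K$, $a_1\pi$ and $\rho f_0$ can have $J^P=0^+$ and
$G=+1$. A signal near $10^{-4}$, which the expectation
${\cal B}(\omega a_0^+)<3.4\times10^{-4}$ of Ref.~\cite{YHK} allows, would point
to these states or to direct production.

In conclusion, we have derived a cutoff-free $D_s^+\to\rho a_0$ amplitude that
satisfies unitarity in the scalar channel and the isospin Ward identity. For
$X=0$ it gives
${\cal B}(D_s^+\to\rho^{0(+)}a_0^{+(0)})=(3.7\pm0.4)\times10^{-3}$ and
reproduces the measured $\pi\eta$ rate with no parameter adjusted to it. The
kaon pole and constructive interference with $f_0$ reduce the twentyfold deficit
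in $K^+K^-$ to a $1.3\sigma$ difference. Rescattering into $\omega a_0$ from all
ground-state meson pairs vanishes in the isospin limit.

\end{document}
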